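\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\kl}{Kl}

\title[The Hadwiger-type theorem for $SU(n)$]{A short proof of the Hadwiger-type theorem for the special unitary group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernig's classification of the continuous valuations on $\mathbb{C}^n$ which are invariant under translations and under $SU(n)$ is given a short proof. The first variation of such a valuation is shown directly to be a second order differential operator in the support function. The polynomial describing this operator is divisible by a power of the complex determinant, and the theorem is read off from the degrees. Alesker's irreducibility theorem, the hard Lefschetz theorem and the algebra of invariant forms on the sphere bundle are not used.
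\end{abstract}

\maketitle
%-------------------------------------------------------------------------
\section{Introduction and statement of theorems}

Let $V$ be a Euclidean vector space. A complex-valued function $\mu$ on the non-empty compact convex subsets of $V$ is a valuation if
\begin{displaymath}
\mu(K \cup L)+\mu(K \cap L)=\mu(K)+\mu(L)
\end{displaymath}
as soon as $K \cup L$ is convex. We write $\Val$ for the space of translation invariant valuations which are continuous in the Hausdorff metric, $\Val_k$ for those which are homogeneous of degree $k$, and $\Val^G$ for those which are invariant under a compact group $G \subset O(V)$.

Hadwiger proved that the intrinsic volumes span $\Val^{SO(n)}$. Alesker \cite{ale00} found that $\Val^G$ has finite dimension whenever $G$ is transitive on the unit sphere, and he determined this dimension for $U(n)$ \cite{ale01} and for $SU(2)$ \cite{ale04}. The groups $SU(n)$, $n \geq 2$, were settled by Bernig \cite{be09}. Our purpose is to give a simpler proof of his theorem. We begin with the notions which enter its statement.

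\begin{Definition}
For $l \in \mathbb{Z}$, the space $\Val^{SU(n),l}$ of valuations of {\bf weight} $l$ consists of all $\mu \in \Val(\mathbb{C}^n)$ such that $\mu(gK)=\det(g)^l\mu(K)$ for $g \in U(n)$.
\end{Definition}

Let $\Omega=\sum_j dx_j \wedge dy_j$ be the K\"ahler form of $\mathbb{C}^n$ and $m=\lfloor n/2 \rfloor$. Every real $n$-dimensional subspace $W \in \Gr_n(\mathbb{C}^n)$ has an orthonormal basis $w_1,\ldots,w_n$ in which
\begin{equation} \label{eq_normal_form}
\Omega|_W=\sum_{j=1}^m \cos \theta_j \; w_{2j-1}^* \wedge w_{2j}^*, \qquad 0 \leq \theta_1 \leq \ldots \leq \theta_m \leq \frac{\pi}{2}.
\end{equation}
The $\theta_j=\theta_j(W)$ are the {\bf K\"ahler angles} of $W$. The complex determinant $\Theta(W):=\det(w_1,\ldots,w_n)$ is determined by $W$ up to sign. If $n$ is even and $\theta_m<\pi/2$, the sign is determined as well, because the basis is then positively oriented with respect to $\Omega^m$.

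On a $k$-dimensional subspace $W$, a valuation $\mu \in \Val_k$ is a multiple $\kl_\mu(W)\vol_k$ of the volume; $\kl_\mu$ is the {\bf Klain function}. The {\bf constant coefficient valuations} of \cite{befu11} are recalled in Subsection \ref{subsec_construction}.

\begin{Theorem}[Bernig \cite{be09}] \label{thm_main}
Let $n \geq 2$. Then $\Val^{SU(n)}=\bigoplus_{l=-2}^2 \Val^{SU(n),l}$, and complex conjugation exchanges the weights $l$ and $-l$.
\begin{enumerate}
\item Exactly one constant coefficient valuation $\phi_2 \in \Val_n^{SU(n)}$ has Klain function $\Theta^2$. It is even and spans $\Val^{SU(n),2}$.
\item For $n=2m$, exactly one constant coefficient valuation $\phi_1 \in \Val_n^{SU(n)}$ has Klain function $\Theta \prod_{j=1}^m \cos \theta_j$. It is even and spans $\Val^{SU(n),1}$.
\item For odd $n$, $\Val^{SU(n),1}=0$.
\end{enumerate}
Consequently all elements of $\Val^{SU(n)}$ are even, $\Val_k^{SU(n)}=\Val_k^{U(n)}$ for $k \neq n$, and
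\begin{displaymath}
\dim \Val_n^{SU(n)}=\dim \Val_n^{U(n)}+\begin{cases} 4 & \text{if } n \text{ is even},\\ 2 & \text{if } n \text{ is odd}. \end{cases}
\end{displaymath}
\end{Theorem}

As in \cite{be09}, one may insert Alesker's value $\dim \Val^{U(n)}=\binom{n+2}{2}$ to get the total dimensions $(n^2+3n+10)/2$ and $(n^2+3n+6)/2$. This value plays no role in what follows.

The proof in \cite{be09} represents invariant valuations by differential forms on the sphere bundle, which is a consequence of Alesker's irreducibility theorem \cite{ale01}. It then finds generators of the algebra of invariant forms from the first fundamental theorem for $SU(n)$, derives relations among them, and reduces modulo exact and vertical forms. It also uses the orbit structure of the Grassmannians and the hard Lefschetz theorem \cite{bebr07}. The decomposition of $\Val_k$ under the orthogonal group \cite{abs11} offers another way to such dimension counts (see \cite{bds} for unitary tensor valuations), but it too rests on the representation by forms. Hofst\"atter and Knoerr \cite{hokn} recently obtained this representation without the irreducibility theorem, by localization and a Paley--Wiener--Schwartz theorem for valuations on convex functions. Knoerr \cite{kn26} proved its analogue for area measures.

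We do not need the representation by forms. A direct argument shows that each $\mu \in \Val_k^{SU(n)}$, $k \geq 1$, is given on smooth support functions $h_K$ by
\begin{displaymath}
\mu(K)=\int_{S^{2n-1}} h_K(u)\, M_u\big(\nabla^2h_K(u),\ldots,\nabla^2h_K(u)\big)\,du,
\end{displaymath}
with $M_u$ multilinear in $k-1$ arguments. Thus $\mu$ is encoded by one polynomial in $k-1$ vectors, which is quadratic in each of them. If $\mu$ has weight $l>0$ and $k \leq n$, this polynomial is divisible by the $l$-th power of a determinant in $n-1$ vectors. This forces $k=n$ and $l \leq 2$, and leaves one candidate in each weight. For odd $n$, the candidate of weight $1$ is not translation invariant. Degrees $k>n$ are excluded by rotating a complex line.

Besides textbook facts from convexity and analysis, the classification uses three classical results, each stated where it is needed: McMullen's polynomiality theorem, the Klain--Schneider theorem and Peetre's theorem.

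Several ideas are borrowed. The passage from convex bodies to smooth functions is due to Goodey and Weil \cite{gowe84}. Lemma \ref{lemma_local}, and the idea of combining it with transitivity, come from Alesker \cite{ale00}. For valuations already known to be given by forms, Proposition \ref{prop_variation} is a version of the first variation formula of Bernig and Fu \cite{befu11}. Lemma \ref{lemma_divisible} is an instance of Weyl's unitarian trick. The weights and the construction of $\phi_1,\phi_2$ are taken from \cite{be09}, where rotations of a complex line are also used to treat even valuations.

\subsection*{Plan of the paper}
Section \ref{sec_variation} establishes the integral formula above for any group which is transitive on the sphere. Section \ref{sec_polynomials} determines the polynomials which can occur for $SU(n)$. Theorem \ref{thm_main} is proved in Section \ref{sec_classification}.

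%-------------------------------------------------------------------------
\section{The first variation of an invariant valuation}
\label{sec_variation}

Let $\dim V \geq 2$ and let $S$ be the unit sphere, with its invariant measure $du$. Functions on $S$ are identified with their $1$-homogeneous extensions. We denote by $\Sym(u^\perp)$ the space of complex-valued symmetric bilinear forms on $u^\perp$, and by $\nabla^2f(u) \in \Sym(u^\perp)$ the Hessian of the extension of $f$, restricted to $u^\perp$. Every element of $\Sym(u^\perp)$ is such a Hessian. By Euler's identity, $\nabla^2f(u)=0$ if and only if $f$ has the same $2$-jet at $u$ as a linear function.

McMullen's theorem (\cite{mcmu77}, see also \cite{sch14}, Section 6.3) says that $\Val=\bigoplus_{k=0}^{\dim V}\Val_k$, where $\Val_0$ consists of the constants, and that each $\mu \in \Val_k$, $k \geq 1$, is the restriction to the diagonal of a unique symmetric function $\mu(K_0,\ldots,K_{k-1})$ which is Minkowski linear in each argument. This function is continuous, and translation invariant in each argument.

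If $f$ is real and small in $C^2(S)$, then $1+f$ is a support function. Hence, identifying bodies with their support functions, we may extend $\mu$ to a symmetric $\mathbb{C}$-multilinear form $\mu(f_0,\ldots,f_{k-1})$ on $C^\infty(S)$. This form determines the valuation, since smooth support functions are dense among all support functions. It has two further properties.
\begin{itemize}
\item[(a)] It vanishes if one of the $f_j$ is linear.
\item[(b)] On $C^2$-bounded sets it is bounded, and uniformly continuous with respect to the supremum norm.
\end{itemize}
Property (a) is translation invariance. For (b) we may take the $f_j$ real and small in $C^2$. Then $\mu(f_0,\ldots,f_{k-1})$ is an alternating sum of values at the bodies with support functions $1$ and $1+f_j$, and these bodies range in a compact set by Blaschke's selection theorem.

\begin{Lemma}[\cite{ale00}] \label{lemma_local}
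If $k \geq 2$ and $f_0,f_1$ have disjoint supports, then $\mu(f_0,f_1,\ldots,f_{k-1})=0$.
\end{Lemma}

\proof
Using linearity and cut-off functions, we may assume $f_0,f_1 \geq 0$. Let $h$ be real and close to $1$ in $C^2$. For small $s,t \geq 0$, the functions
\begin{displaymath}
h, \quad h-sf_0, \quad h-tf_1, \quad h-sf_0-tf_1
\end{displaymath}
are the support functions of bodies $P,K,L,N$. Since $h_N=\min(h_K,h_L)$, we have $N=K \cap L$.

We claim that $P=K \cup L$. For $x \in P$, the set $\{u \in S: \langle x,u\rangle>h_N(u)\}$ is the trace of a convex cone not containing $0$, so it is connected. It lies in the union of the disjoint open sets $\{f_0>0\}$ and $\{f_1>0\}$, and therefore misses one of them. If it misses the first, then $x \in K$; otherwise $x \in L$. This proves the claim.

Thus $\mu(P)+\mu(N)=\mu(K)+\mu(L)$. The coefficient of $st$ gives $\mu(f_0,f_1,h,\ldots,h)=0$, and we polarize in $h$.
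\endproof

\begin{Proposition} \label{prop_variation}
Let $G \subset O(V)$ be compact and transitive on $S$, and let $\mu \in \Val_k^G$ with $k \geq 1$. There are unique symmetric $(k-1)$-linear forms $M_u$ on $\Sym(u^\perp)$, $u \in S$, such that for all $f_j \in C^\infty(S)$ the function $M_u(\nabla^2f_1(u),\ldots,\nabla^2f_{k-1}(u))$ is smooth in $u$ and
\begin{equation} \label{eq_variation}
\mu(f_0,\ldots,f_{k-1})=\int_S f_0(u)\, M_u\big(\nabla^2f_1(u),\ldots,\nabla^2f_{k-1}(u)\big)\,du.
\end{equation}
\end{Proposition}

\proof
By (b), $T(f_1,\ldots,f_{k-1}):=\mu(\,\cdot\,,f_1,\ldots,f_{k-1})$ is a distribution of order at most $2$. Let $X$ be a vector field on $S$ induced by the Lie algebra of $G$. Differentiating the invariance of $\mu$ yields
\begin{displaymath}
XT(f_1,\ldots,f_{k-1})=\sum_{j=1}^{k-1}T(f_1,\ldots,Xf_j,\ldots,f_{k-1}).
\end{displaymath}
By transitivity, these fields span every tangent space. Iterating, we see that all derivatives of $T(f_1,\ldots,f_{k-1})$ have order at most $2$. They therefore lie in one fixed Sobolev space, and $T(f_1,\ldots,f_{k-1})$ is a smooth function. This settles the case $k=1$.

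Let $k \geq 2$, fix $f_2,\ldots,f_{k-1}$ and put $Df:=T(f,f_2,\ldots,f_{k-1})$. Lemma \ref{lemma_local} gives $\supp Df \subset \supp f$. By Peetre's theorem \cite{pee}, a linear endomorphism of $C^\infty(S)$ with this property is a differential operator with smooth coefficients, whose order $r$ is finite since $S$ is compact. We show that $r \leq 2$.

Suppose $D \neq 0$ and let $\sigma$ be its principal symbol. Choose real smooth functions $\rho,\psi$ with $C:=\int_S \rho^2\sigma(u,d\psi)\,du \neq 0$, and set $f_t^\pm:=t^{-2}\rho e^{\pm it\psi}$. As $t \to \infty$,
\begin{displaymath}
\mu(f_t^+,f_t^-,f_2,\ldots,f_{k-1})=\int_S f_t^\mp\, Df_t^\pm\,du=(\pm i)^r\,t^{r-4}\big(C+O(t^{-1})\big).
\end{displaymath}
This holds for both signs, by the symmetry of $\mu$, so $r$ is even. The $f_t^\pm$ are bounded in $C^2$ and tend to $0$ uniformly, so the left hand side tends to $0$ by (b). Hence $r<4$, and therefore $r \leq 2$.

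By (a), $D$ annihilates linear functions, so $Df(u)$ depends only on $\nabla^2f(u)$. By symmetry, $T(f_1,\ldots,f_{k-1})(u)$ depends on each $f_j$ only through $\nabla^2f_j(u)$. This defines $M_u$, and \eqref{eq_variation} determines it.
\endproof

%-------------------------------------------------------------------------
\section{Invariant polynomials}
\label{sec_polynomials}

From now on $V=\mathbb{C}^n$ with $n \geq 2$. Scalar products and orthogonal complements are the real ones, and polynomials are complex-valued polynomials in the real coordinates. The stabilizer $U(n-1)$ of $e_1$ acts on $e_1^\perp=\mathbb{R}ie_1 \oplus \mathbb{C}^{n-1}$, trivially on the first summand. A polynomial $q$ in vectors $v=(v_1,\ldots,v_p)$ of $e_1^\perp$ has weight $l$ if
\begin{displaymath}
q(gv_1,\ldots,gv_p)=\det(g)^l\,q(v_1,\ldots,v_p), \qquad g \in U(n-1).
\end{displaymath}

\begin{Lemma} \label{lemma_divisible}
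Let $q$ have weight $l \geq 1$. If $p=n-1$, then $q(v)=\det(e_1,v)^lR(v)$ with a $U(n-1)$-invariant polynomial $R$. If $p<n-1$, then $q=0$.
\end{Lemma}

\proof
Let $p=n-1$. Write $v_j=(iy_j,z_j)$ and let $Z$ be the square matrix with columns $z_j$, so that $\det(e_1,v)=\det Z$. We have $q=P(y,Z,\bar Z)$ for a unique polynomial $P(y,Z,Z')$ which is holomorphic in $Z$ and $Z'$. The weight condition reads
\begin{displaymath}
P\big(y,gZ,(g^{-1})^TZ'\big)=\det(g)^lP(y,Z,Z'), \qquad g \in U(n-1).
\end{displaymath}
Both sides are holomorphic in $g$, so the identity holds for all $g \in GL(n-1,\mathbb{C})$. Taking $g=Z^{-1}$, we get
\begin{displaymath}
q=(\det Z)^l\,P(y,1,Z^T\bar Z)
\end{displaymath}
for invertible $Z$, and hence for all $Z$. The last factor is invariant.

If $p<n-1$, regard $q$ as a polynomial in $n-1$ vectors which does not depend on the last one. It is divisible by $\det Z$, so it vanishes.
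\endproof

\begin{Proposition} \label{prop_polynomials}
Let $q \neq 0$ be a polynomial of weight $l \geq 1$ in $p \leq n-1$ vectors, which is symmetric and homogeneous of degree $2$ in each vector. Then $p=n-1$, $l \leq 2$, and $q$ is a multiple of
\begin{align*}
&\det(e_1,v)^2 && \text{if } l=2,\\
&\det(e_1,v)\,\Omega^m(e_1,v) && \text{if } l=1,\ n=2m,\\
&\det(e_1,v)\,\Omega^m(v) && \text{if } l=1,\ n=2m+1.
\end{align*}
\end{Proposition}

\proof
By the lemma, $p=n-1$ and $q=\det(e_1,v)^lR$, where $R$ is homogeneous of degree $2-l$ in each vector. Thus $l \leq 2$, and $R$ is constant if $l=2$.

If $l=1$, then $R$ is multilinear. It is alternating, because $q$ is symmetric and the determinant is alternating. So $R=R'+dy_1 \wedge R''$ with $U(n-1)$-invariant alternating forms $R',R''$ on $\mathbb{C}^{n-1}$ of degrees $n-1$ and $n-2$. Any invariant form on $\mathbb{C}^{n-1}$ is a polynomial in $\Omega$: the diagonal matrices allow only products of the $dz_j \wedge d\bar z_j$, and the permutation matrices make the coefficients in each degree equal. Hence $R$ is a multiple of $\Omega^m$ if $n=2m+1$. If $n=2m$, it is a multiple of $dy_1 \wedge \Omega^{m-1}=\frac1m\Omega^m(e_1,\cdot)$.
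\endproof

%-------------------------------------------------------------------------
\section{Classification of $SU(n)$-invariant valuations}
\label{sec_classification}

\subsection{Construction of $\phi_1$ and $\phi_2$}
\label{subsec_construction}

The disk bundle of a convex body $K$ is
\begin{displaymath}
N_1(K):=\{(x,y) \in K \times \mathbb{C}^n: |y| \leq 1,\ \langle x,y\rangle=h_K(y)\}.
\end{displaymath}
It is oriented by the bi-Lipschitz map $(x,y) \mapsto x+y$ onto the parallel body of $K$, and its boundary is the normal cycle. Integration over $N_1(K)$ of a $2n$-form with constant coefficients on $\mathbb{C}^n \times \mathbb{C}^n$ defines an element of $\Val$. These are the constant coefficient valuations \cite{befu11}.

Let $a,b$ be complex-valued alternating $n$-forms on the real vector space $\mathbb{C}^n$. Let $*$ be the $\mathbb{C}$-linear Hodge operator, $\pi_1,\pi_2$ the two projections, and $\omega_n$ the volume of the $n$-dimensional unit ball. The valuation
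\begin{displaymath}
\phi_{a,b}(K):=\frac{1}{\omega_n}\int_{N_1(K)}\pi_1^*a \wedge \pi_2^*(*b)
\end{displaymath}
has degree $n$. If $K$ is a unit cube in $W \in \Gr_n(\mathbb{C}^n)$, then $\pi_1^*a$ vanishes over the proper faces of $K$, and the remaining part of $N_1(K)$ is the product of $K$ with the unit ball of $W^\perp$. For an orthonormal basis $w$ of $W$ we thus have
\begin{displaymath}
\kl_{\phi_{a,b}}(W)=a(w_1,\ldots,w_n)\,b(w_1,\ldots,w_n).
\end{displaymath}
Set $\phi_2:=\phi_{\det,\det}$ and, for $n=2m$, $\phi_1:=\phi_{\det,\Omega^m/m!}$. By \eqref{eq_normal_form}, these valuations have the required Klain functions. They are non-zero, since a product of two non-zero polynomials is non-zero. An element $g \in U(n)$ commutes with $*$, preserves $\Omega$ and multiplies the form $\det$ by $\det(g)$. Hence $\phi_l$ has weight $l$.

\subsection{Valuations of degree $k>n$}
\label{subsec_high}

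The theorem of Klain \cite{kl95} and Schneider \cite{sch96} states that a continuous translation invariant valuation on a $d$-dimensional space which vanishes on all bodies of smaller dimension has the form $c\vol_d(K)+\int f\,dS_{d-1}(K,\cdot)$. Here $S_{d-1}$ is the surface area measure and $f$ is an odd continuous function on the sphere. By Minkowski's existence theorem, $f$ is unique up to linear functions. We make it unique by taking it $L^2$-orthogonal to them.

Let $0 \neq \mu \in \Val_k$, $k \geq 1$, and let $F$ be a subspace of least dimension with $\mu|_F \neq 0$. The theorem applies to $\mu|_F$ and, by homogeneity, leaves two cases:
\begin{itemize}
\item[(i)] $\dim F=k$ and $\mu|_F=c\vol_k$ with $c \neq 0$;
\item[(ii)] $\dim F=k+1$ and $\mu|_F(K)=\int f\,dS_k(K,\cdot)$ with $f \neq 0$ odd.
\end{itemize}
For even $\mu$ only (i) is possible, so an even valuation is determined by its Klain function. This is Klain's injectivity theorem \cite{kl00}.

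Now suppose that $k>n$ and that $\mu$ has weight $l \neq 0$. For each real subspace $E$ of dimension $k$ we have $E \cap iE \neq 0$, so $E$ contains a complex line. Rotating this line gives $g_E \in U(n)$ which fixes $E^\perp$ pointwise and satisfies $\det(g_E)^l \neq 1$. It preserves every subspace containing $E$.

In case (i), taking $E=F$ gives $c=\det(g_E)^lc$, so $c=0$. In case (ii), let $u \in F$ be a unit vector and $E=F \cap u^\perp$. The uniqueness of $f$ gives $f \circ g_E=\det(g_E)^lf$. Since $g_Eu=u$, we get $f(u)=0$. Both cases are contradictory, so there are no valuations of non-zero weight in degrees $k>n$ other than $0$.

\subsection{Valuations of degree $k \leq n$}
\label{subsec_low}

Constants have weight $0$. Let $\mu$ have degree $1 \leq k \leq n$ and weight $l \geq 1$. As $SU(n)$ is transitive on the sphere, Proposition \ref{prop_variation} applies. For $v_j \in u^\perp$ put
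\begin{displaymath}
q_u(v_1,\ldots,v_{k-1}):=M_u(v_1^2,\ldots,v_{k-1}^2),
\end{displaymath}
where $v_j^2 \in \Sym(u^\perp)$ is the square of the linear form $\langle v_j,\cdot\rangle$. The uniqueness of $M$ implies
\begin{equation} \label{eq_equivariance}
M_{gu}(gA_1,\ldots,gA_{k-1})=\det(g)^lM_u(A_1,\ldots,A_{k-1}), \qquad g \in U(n).
\end{equation}
Since the squares span $\Sym(u^\perp)$, the linear map $\mu \mapsto q_{e_1}$ is injective. For $\mu \neq 0$, the polynomial $q_{e_1}$ satisfies the hypotheses of Proposition \ref{prop_polynomials} with $p=k-1$.

Together with Subsection \ref{subsec_high}, this shows that $\Val^{SU(n),l}=0$ for $l \geq 3$, and that $\Val^{SU(n),l}$ has dimension at most one for $l=1,2$ and is contained in $\Val_n$. In particular, $\phi_2$ spans $\Val^{SU(n),2}$, and for even $n$, $\phi_1$ spans $\Val^{SU(n),1}$.

\subsection{Valuations of weight $1$ for odd $n$}

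Let $n=2m+1$ and let $\mu$ have weight $1$, hence degree $n$. By Proposition \ref{prop_polynomials} and \eqref{eq_equivariance}, there is a constant $c$ with
\begin{displaymath}
q_u(w)=c\,\det(u,w)\,\Omega^m(w), \qquad w=(w_1,\ldots,w_{2m}),\ w_j \in u^\perp.
\end{displaymath}
We show that translation invariance forces $c=0$.

Let $I \in \Sym(u^\perp)$ be the scalar product. Then $M_{e_1}(I,w_2^2,\ldots,w_{2m}^2)$ is a polynomial of weight $1$ in $n-2$ vectors, so it vanishes by Lemma \ref{lemma_divisible}. By \eqref{eq_equivariance}, $M_u(I,\cdot,\ldots,\cdot)=0$ for all $u$.

Write $u=(u_1,u') \in \mathbb{C} \times \mathbb{C}^{2m}$. Choose $v_1,\ldots,v_{2m} \in \{0\} \times \mathbb{C}^{2m}$ with $\det(e_1,v)\,\Omega^m(v) \neq 0$, and define functions on the sphere by
\begin{displaymath}
f_0(u):=\bar u_1, \qquad f_j(u):=\tfrac12\langle u,v_j\rangle^2, \quad j=1,\ldots,2m.
\end{displaymath}
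For $j \geq 1$ we have $\nabla^2f_j(u)=w_j^2-f_j(u)I$ with $w_j:=v_j-\langle u,v_j\rangle u$. Moreover $\det(u,w)=\det(u,v)=u_1\det(e_1,v)$. Since $f_0$ is real-linear, (a) and \eqref{eq_variation} give
\begin{displaymath}
0=\mu(f_0,\ldots,f_{2m})=c\,\det(e_1,v)\int_S|u_1|^2\,\Omega^m(w)\,du.
\end{displaymath}
As $\Omega^m$ is alternating,
\begin{displaymath}
\Omega^m(w)=\Omega^m(v)-\sum_{j=1}^{2m}\Omega^m\big(v_1,\ldots,v_{j-1},\langle u,v_j\rangle u,v_{j+1},\ldots,v_{2m}\big).
\end{displaymath}
For fixed $u_1$, the vector $u'$ runs through a sphere in $\mathbb{R}^{4m}$, on which $\langle u,v_j\rangle u$ has mean value $\frac{|u'|^2}{4m}v_j$. Therefore
\begin{displaymath}
0=c\,\det(e_1,v)\,\Omega^m(v)\int_S|u_1|^2\Big(1-\frac{|u'|^2}{2}\Big)du.
\end{displaymath}
The integral is positive, so $c=0$ and $\mu=0$.

\subsection{Weight decomposition and end of the proof}

Complex conjugation exchanges the weights $l$ and $-l$, so we now know $\Val^{SU(n),l}$ for all $l \neq 0$. Let $\mu \in \Val^{SU(n)}$. For fixed $K$, the number $\mu(gK)$, $g \in U(n)$, is a continuous function of $\det(g) \in S^1$. Its Fourier coefficients
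\begin{displaymath}
\mu_l(K):=\int_{U(n)}\det(g)^{-l}\mu(gK)\,dg
\end{displaymath}
define valuations $\mu_l$ of weight $l$, which vanish for $|l| \geq 3$. Hence $\mu=\sum_{l=-2}^2\mu_l$. The sum of the weight spaces is direct, since they belong to different characters of $U(n)$.

Thus $\Val^{SU(n)}$ is the direct sum of $\Val^{U(n)}$ and the lines spanned by $\phi_2,\bar\phi_2$ and, for even $n$, by $\phi_1,\bar\phi_1$. This gives the statements on degrees and dimensions. A valuation of weight $l$ satisfies $\mu(-K)=(-1)^{nl}\mu(K)$, and $nl$ is even for every weight which occurs. So all elements of $\Val^{SU(n)}$ are even, and Klain's injectivity theorem yields the uniqueness of $\phi_1$ and $\phi_2$. Theorem \ref{thm_main} is proved. \qed

%-------------------------------------------------------------------------
\end{document}
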